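\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\ap}{{\sf AP}}
\newcommand{\ar}{{\sf AR}}
\newcommand{\spm}{{\sf SPM}}
\newcommand{\opt}{{\sf OPT}}
\newcommand{\ear}{{\sf EAR}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Pois}{\mathrm{Pois}}
\newcommand{\rank}{\mathrm{rank}}

\title{Sharp Constants for the Revenue Gaps among Multi-Unit Mechanisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A seller offers $k$ identical units to unit-demand buyers with independent regular values. Jin, Jiang, Lu and Zhang proved that the worst-case revenue ratio between discriminating and anonymous mechanisms is $\Theta(\log k)$. Their bounds place it between $\ln k+0.57$ and $8\ln k+O(1)$. We determine this ratio up to an additive error that tends to zero. It equals
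\[
\ln k+c^*+O\Big(\frac{\log^2k}{k}\Big),\qquad c^*\approx0.7639,
\]
where $c^*$ is given by an explicit series. The formula holds for {\sf Myerson Auction} against either {\sf Anonymous Pricing} or {\sf Anonymous Reserve}, and for {\sf Sequential Posted Pricing} against {\sf Anonymous Pricing}. It also holds for quasi-regular buyers.

The main step is to solve the unlimited-supply case exactly. With $n$ buyers, the ratio is $1+\sum_{m=1}^{n-1}(\sqrt{1+4/m}-1)/2$.
\end{abstract}

\section{Introduction}

A basic question in the ``simple vs.\ optimal'' line of research is how much a seller loses by treating all buyers alike. Think of a shop with $k$ copies of a product. Myerson's optimal auction \cite{M81} tailors the terms of sale to each customer, while a price tag ignores who the customer is. For a single copy and regular buyers, the worst-case ratio between the two revenues is known exactly. For many copies, only its order of growth was known. This paper finds both the leading coefficient and the additive constant.

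\subsection{Background}

We compare four standard mechanisms, which are defined in Section~\ref{sec:mech}.
\begin{itemize}
\item Two are \emph{anonymous}: {\sf Anonymous Pricing} (\ap), and the $(k+1)$-th price auction with an {\sf Anonymous Reserve} (\ar).
\item Two are \emph{discriminating}: {\sf Sequential Posted Pricing} (\spm), and {\sf Myerson Auction} (\opt).
\end{itemize}
The {\sf Ex-Ante Relaxation} (\ear) is an upper bound on all four. The \emph{revenue gap} $\Re_{\mathcal M_1/\mathcal M_2}(k,n)$ is the supremum of the ratio between the two revenues over instances with $k$ units and $n$ independent regular buyers. We write $\Re_{\mathcal M_1/\mathcal M_2}(k)$ for its supremum over $n$.

Jin, Jiang, Lu and Zhang \cite[Theorems~2 and~6]{JJLZ21} proved that the gap is $\Theta(\log k)$ for each of the pairs
\begin{equation}\label{eq:pairs}
\opt/\ap,\qquad \spm/\ap,\qquad \opt/\ar,\qquad \ear/\ap .
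\end{equation}
For $k\ge4$, their proof gives the upper bound $27+8H_{\lfloor k/2\rfloor-1}$, where $H_n$ is the $n$-th harmonic number. The logarithmic lower bound goes back to Hartline and Roughgarden \cite{HR09}. The deterministic values $1,\frac12,\dots,\frac1k$ give the ratio $H_k=\ln k+\gamma+o(1)$, where $\gamma\approx0.5772$ is Euler's constant.

\subsection{An overview of our results}

For integers $m,n\ge1$, define
\[
p_m=\frac{\sqrt{1+4/m}-1}{2},\qquad
G(n)=1+\sum_{m=1}^{n-1}p_m,\qquad
c^*=\gamma+\sum_{m=1}^{\infty}\Big(p_m-\frac1{m+1}\Big)\approx0.7639 .
\]
Thus $p_m$ is the positive root of $p(1+p)=1/m$, and $c^*=\lim_{n\to\infty}(G(n)-\ln n)$.

\begin{theorem}[Discriminating Mechanisms vs.\ Anonymous Mechanisms]\label{thm:main}
For every $k\ge1$, the revenue gap $\Re(k)$ of each pair in \eqref{eq:pairs} satisfies
\[
\ln k+c^*+\frac1k\;\le\;\Re(k)\;\le\;\ln k+c^*+\frac{(\ln k+5)^2}{4k}.
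\]
The same bounds hold for quasi-regular buyers.
\end{theorem}

\begin{theorem}[Unlimited Supply]\label{thm:digital}
For every $k\ge n\ge1$, the revenue gap $\Re(k,n)$ of each pair in \eqref{eq:pairs} equals $G(n)$, for both regular and quasi-regular buyers. In particular, for two buyers it is the golden ratio.
\end{theorem}

\begin{theorem}[Matroid Constraints]\label{thm:matroid}
For regular buyers, the gaps $\opt/\ap$ and $\ar/\ap$, taken over all rank-$k$ matroid constraints, lie between $H_k$ and $\ln k+1+3\ln2$.
\end{theorem}

The table compares these results with the earlier bounds.
\begin{center}
\begin{tabular}{|l|c|c|}
\hline
setting & \cite{HR09,JJLZ21} & this work\\
\hline\hline
$k$ units & $[\ln k+\gamma,\ 8\ln k+O(1)]$ & $\ln k+c^*+o(1)$\\
\hline
$1000$ units & $[7.48,\ 81.4]$ & $[7.67,\ 7.71]$\\
\hline
$n$ buyers, unlimited supply & $\Theta(\log n)$ & $G(n)$\\
\hline
rank-$k$ matroids & $\Omega(\log k)$ & $\ln k+\Theta(1)$\\
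\hline
\end{tabular}
\end{center}
Theorem~\ref{thm:matroid} also applies to $k$ units, and its upper bound is better than that of Theorem~\ref{thm:main} when $k\le4$. Together, they improve the upper bound of \cite{JJLZ21} for every $k\ge2$. We do not determine $\Re(k)$ exactly for a fixed $k\ge2$, nor whether the factor $\log^2k$ in the error term is needed.

\subsubsection{First Result: Unlimited Supply}

The triangle reduction of Alaei et al.\ \cite{AHNPY19} turns Theorem~\ref{thm:digital} into a finite-dimensional program. We show that its optimum has one heavy-tailed buyer, who accepts a price $p$ with probability $1/(1+p)$, and deterministic buyers with values $p_1,\dots,p_{n-1}$. The same heavy-tailed buyer occurs in the single-item worst cases of \cite{AHNPY19,JLTX20}, where the other buyers form a continuum.

The difficulty is to exclude a second random buyer. If there were one, we could either perturb the last random buyer or exchange her with the deterministic buyer who follows her. We prove that at least one of these moves strictly increases the objective.

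\subsubsection{Second Result: Limited Supply}

With $k$ units, the number of buyers is unbounded, so Theorem~\ref{thm:digital} does not apply directly. It still bounds the total amount by which the buyers' individual revenues exceed a given threshold. Separately, the revenue of {\sf Anonymous Pricing} bounds the expected demand at each price. We integrate these two families of inequalities against explicit logarithmic weights, which preserves the constant $c^*$.

\subsection{Further related works}

\noindent{\bf Single item.}
For $k=1$, the $\ear/\ap$ gap is about $2.718$ \cite{AHNPY19}. The $\opt/\ap$ and $\spm/\ap$ gaps are both about $2.62$ \cite{JLQTX19,JLTX20}.

\medskip\noindent{\bf Multiple units.}
The two remaining gaps, $\opt/\spm$ and $\ar/\ap$, are $1+\Theta(1/\sqrt k)$; see \cite{Y11,JJLZ21}. The latter paper gives an exact formula for $\ar/\ap$. Jin and Li \cite{JL26a} extend the $\Theta(\log k)$ bound to the quasi-regular distributions of Feng and Jin \cite{FJ24}. They also show that $\opt/\ap$ falls to $2+O(1/\sqrt k)$ when each buyer accounts for a vanishing share of the optimal revenue. We make no such assumption.

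\medskip\noindent{\bf Price discrimination.}
Bergemann, Castro and Weintraub \cite{BCW22} compare uniform pricing with third-degree price discrimination across segments of arbitrary sizes. They obtain a factor $2$ for profit functions that are concave in the price on a common support, and show that regularity gives no constant factor. Theorem~\ref{thm:digital} is the exact answer for $n$ regular segments of equal size and zero cost. There is also a recent preprint on coarse price discrimination \cite{JL26b}, whose results we have not been able to examine.

\medskip\noindent{\bf Organization.}
Section~\ref{sec:prelim} fixes the notation. Section~\ref{sec:digital} proves Theorem~\ref{thm:digital}, and Section~\ref{sec:units} proves Theorems~\ref{thm:main} and~\ref{thm:matroid}. Appendix~\ref{sec:tools} contains the estimates for $G(n)$.

\section{Notation and Preliminaries}\label{sec:prelim}

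We write $[n]=\{1,\dots,n\}$ and $|z|_+=\max\{z,0\}$.

\subsection{Probability}

Buyer $j\in[n]$ has an independent value $b_j\ge0$. She accepts a price $p$ with probability $S_j(p)=\Pr[b_j\ge p]$. Her distribution is \emph{regular} if the revenue curve $R_j(q)=q\cdot\sup\{p:S_j(p)\ge q\}$ is concave on $(0,1]$. It is \emph{quasi-regular} if
\[
p\;\longmapsto\;\frac{1-S_j(p)}{p\,S_j(p)}
\]
is non-decreasing on $\{p>0:S_j(p)>0\}$. Every regular distribution is quasi-regular \cite{FJ24}.

The next fact is the triangle reduction of \cite[Lemma~4.1]{AHNPY19}, written in terms of reciprocal prices.

\begin{fact}[Triangle Reduction]\label{fact:tri}
Let buyer $j$ be quasi-regular, and let $v_j>0$ be a price with $q_j=S_j(v_j)>0$. Put $x_j=1/v_j$ and $s_j=(1-q_j)/(v_jq_j)$. Then
\[
v_jq_j=\frac1{x_j+s_j},\qquad\text{and}\qquad S_j(1/y)\ge\frac{y}{y+s_j}\quad\text{for all }y\ge x_j .
\]
\end{fact}
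\begin{proof}
The identity is immediate. For $y\ge x_j$, quasi-regularity gives $y\,(1-S_j(1/y))/S_j(1/y)\le s_j$, which rearranges to the inequality.
\end{proof}

The \emph{load} of a finite family of pairs $(x_j,s_j)$, with $x_j>0$ and $s_j\ge0$, is the function
\[
M(y)=\sum_{j:\,x_j\le y}\frac1{y+s_j},\qquad y>0 .
\]
For pairs obtained from Fact~\ref{fact:tri}, the expected number of buyers who accept the price $1/y$ is at least $yM(y)$.

\subsection{Mechanisms}\label{sec:mech}

Let $N(p)$ be the number of buyers with $b_j\ge p$. {\sf Anonymous Pricing} at price $p$ earns $p\cdot\E[\min\{k,N(p)\}]$. {\sf Anonymous Reserve} with reserve $r$ serves up to $k$ highest bidders who meet the reserve, and charges the larger of $r$ and the $(k+1)$-th highest bid (zero if $n\le k$). {\sf Sequential Posted Pricing} makes individual take-it-or-leave-it offers, in a chosen order, while units remain. We write $\ap$, $\ar$ and $\spm$ for the supremum revenues of these formats.

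We write $\opt$ for the supremum revenue over all Bayesian incentive-compatible and individually rational mechanisms. The benchmark $\ear$ \cite{CHMS10} is defined in the same way, except that the supply constraint need only hold in expectation. Hence
\[
\ap\le\ar\le\opt,\qquad \ap\le\spm\le\opt,\qquad \opt\le\ear .
\]
So an upper bound on $\ear/\ap$ applies to every pair in \eqref{eq:pairs}. In proving upper bounds, we scale the values so that $\ap=1$.

\begin{fact}[Lagrangian Bound]\label{fact:lag}
For every $\lambda\ge0$, we have $\ear\le\lambda k+\sum_{j\in[n]}\sup_{v>\lambda}(v-\lambda)S_j(v)$.
\end{fact}
\begin{proof}
The interim rules for buyer $j$ form a truthful single-buyer mechanism. For one buyer and a seller with cost $\lambda$, posted prices are optimal \cite{M81}. So her expected payment, minus $\lambda$ times her winning probability, is at most $\sup_{v>\lambda}(v-\lambda)S_j(v)$. Sum over $j$.
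\end{proof}

\section{Myerson Auction vs.\ Anonymous Pricing: Unlimited Supply}\label{sec:digital}

The upper bounds in Theorems~\ref{thm:main} and~\ref{thm:digital} both rest on the following inequality.

\begin{theorem}[Load Inequality]\label{thm:load}
If $n\ge1$ pairs $(x_j,s_j)$ have load $M(y)\le\rho$ for all $y>0$, then
\[
\sum_{j\in[n]}\frac1{x_j+s_j}\le\rho\cdot G(n).
\]
\end{theorem}

Multiplying all $x_j$ and $s_j$ by $\rho$ reduces the statement to $\rho=1$. Sort the pairs so that $x_1\le\dots\le x_n$. Then $x_j$ is at least
\[
X_j(\mathbf s)=\min\Big\{x\ge0:\ \sum_{i\le j}\frac1{x+s_i}\le1\Big\}.
\]
It therefore suffices to show that the program
\begin{equation}\label{prog}
\max_{\mathbf s\in[0,\infty]^n}\quad V(\mathbf s)=\sum_{j\in[n]}\frac1{X_j(\mathbf s)+s_j}\tag{P}
\end{equation}
has value $G(n)$. Here $1/\infty=0$ and $1/0=\infty$.

The sum that defines $X_j$ is jointly continuous in $(x,\mathbf s)$, and strictly decreasing in $x$ unless it vanishes. So $X_j$ is continuous. Also $X_j\le j$ and $X_j+s_j\ge1$. Hence $V$ is continuous on a compact set, and the maximum is attained.

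The case $n=1$ is clear. Let $n\ge2$, fix a maximizer $\mathbf s$, and from now on write $x_j=X_j(\mathbf s)$. We will show that $\mathbf s=(1,0,\dots,0)$.

\subsection{Optimality conditions}

Put
\[
r_{ij}=\frac1{x_j+s_i}\quad(i\le j),\qquad\qquad \mu_j=\frac{r_{jj}^2}{\sum_{i\le j}r_{ij}^2}\quad(j\ge2).
\]

\begin{claim}[First-Order Conditions]\label{cla:foc}
All $s_j$ are finite, $0<x_2<\dots<x_n$, and
\begin{align}
\sum_{i\le j}r_{ij}&=1 &&\text{for all }j\ge2,\label{eq:tight}\\
\sum_{j\ge i}\mu_jr_{ij}^2&\le r_{ii}^2 &&\text{for all }i\ge2,\text{ with equality if }s_i>0.\label{eq:foc}
\end{align}
In particular, $s_n=0$.
\end{claim}
\begin{proof}
If $s_j=\infty$, delete this coordinate and append a coordinate $0$. The other terms of $V$ do not change, and a zero term is replaced by a positive one. So no maximizer has an infinite coordinate.

Suppose that $x_2=0$. Then $x_1=0$ and $1/s_1+1/s_2\le1$. Replace $(s_1,s_2)$ by $(s',\infty)$, where $1/s'=1/s_1+1/s_2$. The sum of the first two terms of $V$ is unchanged. No later $X_j$ increases, because $\frac1{x+s'}\le\frac1{x+s_1}+\frac1{x+s_2}$ for all $x\ge0$. This gives a maximizer with an infinite coordinate, a contradiction. So $x_2>0$, which implies \eqref{eq:tight} and the strict ordering.

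Differentiating \eqref{eq:tight} gives $\partial X_j/\partial s_i=-r_{ij}^2/\sum_{l\le j}r_{lj}^2$ for $i\le j$ and $j\ge2$. Hence, for $i\ge2$,
\[
\frac{\partial V}{\partial s_i}=-r_{ii}^2+\sum_{j\ge i}\mu_jr_{ij}^2 ,
\]
and \eqref{eq:foc} follows. For $i=n$ the inequality is strict, since $\mu_n<1$.
\end{proof}

\begin{claim}[The First Buyer]\label{cla:first}
$s_1=1$.
\end{claim}
\begin{proof}
The first term of $V$ equals $\min\{1,1/s_1\}$. The sum of the other terms has derivative $\sum_{j\ge2}\mu_jr_{1j}^2>0$ in $s_1$. So $s_1\ge1$.

Suppose that $s_1>1$. Then $\partial V/\partial s_1=0$. Together with \eqref{eq:foc} for $i=2$, this gives
\[
\sum_{j\ge2}\mu_j\Big(1+\frac{x_j}{s_1}\Big)^{-2}\;=\;1\;\ge\;\sum_{j\ge2}\mu_j\Big(1+\frac{x_j-x_2}{x_2+s_2}\Big)^{-2}.
\]
As $x_2>0$, a termwise comparison forces $x_2+s_2<s_1$.

Now exchange $s_1$ and $s_2$. This leaves $X_2,\dots,X_n$ unchanged, so $V$ changes by
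\[
\Big(\min\Big\{1,\frac1{s_2}\Big\}-\frac1{x_2+s_2}\Big)-\Big(\frac1{s_1}-\frac1{x_2+s_1}\Big).
\]
If $s_2\ge1$, the change is positive because $s_2<s_1$ and $s\mapsto\frac1s-\frac1{x_2+s}$ is strictly decreasing. If $s_2<1$, then by \eqref{eq:tight} the change equals $\frac2{x_2+s_1}-\frac1{s_1}$, which is positive because $x_2<s_1$. Both cases contradict optimality.
\end{proof}

\subsection{Excluding a second random buyer}

Let $\ell$ be the largest index with $s_\ell>0$, and suppose for contradiction that $\ell\ge2$. By Claim~\ref{cla:foc}, $\ell<n$. Write $x=x_\ell$, $y=x_{\ell+1}$, $s=s_\ell$ and $\mu=\mu_{\ell+1}$. We use the scale-free quantities
\[
\sigma=\frac sy,\qquad t=1+\sigma,\qquad z=\frac{y-x}{y+s},\qquad \kappa_i=\frac{y+s}{y+s_i}\quad(i<\ell).
\]
They satisfy $0<z<1/t$, $\;1-z=\frac{x+s}{y+s}$, and $\frac1{\kappa_i}-z=\frac{x+s_i}{y+s}>0$.

Subtract \eqref{eq:tight} for $j=\ell+1$ from \eqref{eq:tight} for $j=\ell$, and multiply by $y+s$. This gives
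\begin{equation}\label{eq:balance}
\frac z{1-z}+\sum_{i<\ell}\frac{\kappa_i^2z}{1-\kappa_iz}=t .
\end{equation}
Next define
\[
Q=\sum_{i<\ell}\Big(\frac1{\kappa_i}-z\Big)^{-2},\qquad D=(1-z)^2+\frac1Q,\qquad L=\sum_{j>\ell}\mu_j\Big(\frac{y+s}{x_j+s}\Big)^2 .
\]
By the definition of $\mu_\ell$, we have $(y+s)^2r_{\ell\ell}^2(1-\mu_\ell)=1/D$. So the equality in \eqref{eq:foc} for $i=\ell$ says that
\begin{equation}\label{eq:LD}
L\cdot D=1 .
\end{equation}
The next three claims will show that in fact $L\cdot D<1$.

\begin{claim}[Exchanging Two Buyers]\label{cla:swap}
We have $t(1-z)(1-2z)\le z$. Consequently $z>\frac14$ and $\sigma<\frac53$, and if $\sigma\ge\frac12$ then $z\ge\frac13$.
\end{claim}
\begin{proof}
Let $f(\xi)=\sum_{i<\ell}1/(\xi+s_i)$, and exchange $s_\ell=s$ with $s_{\ell+1}=0$. Among the $X_j$, only $X_\ell$ changes. It becomes the positive root $x'$ of $f(\xi)+1/\xi=1$. By optimality,
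\[
\frac1{x'}\le\frac1y+\delta,\qquad\text{where}\quad\delta=\frac1{x+s}-\frac1{y+s}.
\]
Define $w$ by $1/w=1/y+\delta$. Then $w\le x'$, so $f(w)\ge1-1/w$. Also $x<w<y$, since $0<\delta<1/x-1/y$. Using \eqref{eq:tight}, we get
\begin{align*}
f(w)-f(y)&\ge\frac1{y+s}-\delta, & y-w&=\delta yw,\\
f(x)-f(y)&=\frac1y-\delta, & y-x&=\delta(x+s)(y+s).
\end{align*}
Since $f$ is convex, $\frac{f(w)-f(y)}{y-w}\le\frac{f(x)-f(y)}{y-x}$. Multiply this by $\delta(y+s)^3$, and put $d=(y+s)\delta=z/(1-z)$. We obtain
\[
0\;\ge\;(1-d)\,t\,(t+d)-(t-d)(1+d)\;=\;(t-1)\big(t(1-d)-d(1+d)\big).
\]
As $t>1$, this is equivalent to $t(1-z)(1-2z)\le z$.

The function $(1-z)(1-2z)$ is strictly decreasing on $[0,\frac12]$. Its values at $\frac14$, $\frac13$ and $\frac38$ are $\frac38$, $\frac29$ and $\frac5{32}$. So the inequality fails if $z\le\frac14$, and it fails if $t\ge\frac32$ and $z<\frac13$. It also fails if $t\ge\frac83$, since then $z<1/t\le\frac38<\frac83\cdot\frac5{32}$.
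\end{proof}

\begin{claim}[Influence of the First Buyer]\label{cla:kappa}
Let $\kappa=0.732+0.618\sigma$. Then $\kappa_1\ge\kappa$ and $\mu\le0.395+0.36\sigma$.
\end{claim}
\begin{proof}
Recall that $s_1=1$. Put $a=y/(y+1)$ and $u=y/(y+s)=1/t$. Multiply \eqref{eq:tight} for $j=\ell+1$ by $y$, and keep only the three terms $i=1,\ell,\ell+1$. This gives $a+u+1\le y=a/(1-a)$, that is,
\[
\frac{a^2}{1-a}\ge1+u .
\]
The left side is increasing and convex in $a\in(0,1)$. It is below $1$ at $0.618$ and below $2$ at $0.732$. Hence $a\ge0.618+0.114u$, and $\kappa_1=ta\ge\kappa$.

Using $u^2\le u\le1$, we also get $1/\mu\ge1+u^2+a^2\ge1.38+1.155u^2$. So $\mu\le t^2/(1.38t^2+1.155)$. This function of $t$ is concave on $[1,\infty)$. At $t=1$, its value is below $0.395$ and its derivative is below $0.36$.
\end{proof}

\begin{claim}[Influence on the Later Buyers]\label{cla:L}
$L\le0.773+0.69\sigma$.
\end{claim}
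\begin{proof}
Let $h(\xi)=\xi-\sum_{i\le\ell}\xi/(\xi+s_i)$. Since $s_j=0$ for $j>\ell$, equation \eqref{eq:tight} says that $h(x_{\ell+m})=m$. Direct differentiation gives
\[
\xi h'(\xi)=h(\xi)+\sum_{i\le\ell}\Big(\frac{\xi}{\xi+s_i}\Big)^2,\qquad h''(\xi)=\sum_{i\le\ell}\frac{2s_i}{(\xi+s_i)^3}.
\]
So $h$ is convex and increasing on $[y,\infty)$. Its inverse $g:[1,\infty)\to[y,\infty)$ is concave and increasing. The first identity shows that $\mu_{\ell+m}=g'(m)/g(m)$. Therefore
\[
L\le\mu+(y+s)^2\sum_{m=2}^\infty W(m),\qquad\text{where}\quad W=g'\cdot\frac1{g\,(g+s)^2}.
\]

Both factors of $W$ are positive, decreasing and convex. The first is convex because $g''=-(h''/h'^3)\circ g$ is increasing. The second is a decreasing convex function of the concave function $g$. Hence $W$ is convex, and $W(m)\le\int_{m-1/2}^{m+1/2}W$. With $\zeta=g(3/2)$, it follows that
\[
\sum_{m=2}^\infty W(m)\le\int_\zeta^\infty\frac{\dd\xi}{\xi(\xi+s)^2}\le\int_\zeta^\infty\frac{2\xi+s}{2\xi^2(\xi+s)^2}\dd\xi=\frac1{2\zeta(\zeta+s)} .
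\]
Put $\eta=y/\zeta\in(0,1)$. Then
\begin{equation}\label{eq:Leta}
L\le\mu+\frac{(1+\sigma)^2\eta^2}{2(1+\sigma\eta)}\le\mu+\frac{\eta^2+\sigma\eta}2,
\end{equation}
where the second step uses $(\eta+\sigma)(1+\sigma\eta)-(1+\sigma)^2\eta=\sigma(1-\eta)^2\ge0$.

To bound $\eta$, note that
\[
\frac{3\eta}2-1=y\Big(\frac{h(\zeta)}\zeta-\frac{h(y)}y\Big)=\sum_{i\le\ell}\frac{y(\zeta-y)}{(y+s_i)(\zeta+s_i)}\le\Big(\frac1\eta-1\Big)\Big(\frac1\mu-1\Big),
\]
where the last step uses $\zeta>y$ and $\sum_{i\le\ell}y^2/(y+s_i)^2=1/\mu-1$. Rearranging gives $(1-\eta)/\mu\ge\frac32\eta^2-2\eta+1\ge\frac13$. So $\eta\le1-\mu/3$, and \eqref{eq:Leta} yields
\[
L\le\frac{1+\sigma}2+\frac{(4-\sigma)\mu}6+\frac{\mu^2}{18}.
\]
The right side increases with $\mu$, because $\sigma<\frac53$. By Claim~\ref{cla:kappa}, it is at most $0.773+0.69\sigma-0.0528\sigma^2$.
\end{proof}

We now contradict \eqref{eq:LD}. For any $z_0\in[0,z]$, we have $0<1/\kappa_1-z\le1/\kappa-z_0$. Keeping only the term $i=1$ of $Q$ therefore gives
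\begin{equation}\label{eq:D}
\kappa D\le\big((1-z_0)^2+z_0^2\big)\kappa-2z_0+\frac1\kappa .
\end{equation}
The right side is convex in $\kappa$, so on an interval it is largest at an endpoint.

\medskip\noindent{\bf Case I ($\sigma\ge\frac12$).}
By Claim~\ref{cla:swap}, we may take $z_0=\frac13$, and $\kappa\in[1.041,1.762]$. Then \eqref{eq:D} gives $\kappa D\le\max\{0.873,0.880\}$. Since $\sigma<\frac53$, Claim~\ref{cla:L} gives $L\le1.1\kappa$. So $LD<0.97$.

\medskip\noindent{\bf Case II ($\sigma<\frac12$ and $z\ge0.41$).}
Take $z_0=0.41$. Here $\kappa\in[0.732,1.041]$, and \eqref{eq:D} gives $\kappa D\le\max\{0.924,0.679\}$. Since $\sigma<\frac12$, Claim~\ref{cla:L} gives $L\le1.075\kappa$. So $LD<0.994$.

\medskip\noindent{\bf Case III ($\sigma<\frac12$ and $\frac14<z<0.41$).}
Let $\kappa_0=0.732\le\kappa_1$. By \eqref{eq:balance},
\[
zQ=\sum_{i<\ell}\frac{\kappa_i^2z}{1-\kappa_iz}+\sum_{i<\ell}\frac{\kappa_i^3z^2}{(1-\kappa_iz)^2}\ge t-\omega(z),
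\qquad\text{where}\quad\omega(z)=\frac z{1-z}-\frac{\kappa_0^3z^2}{(1-\kappa_0z)^2}.
\]
On $[0,0.41]$, we have $\omega'(z)=(1-z)^{-2}-2\kappa_0^3z(1-\kappa_0z)^{-3}\ge1-0.94>0$. So $\omega(z)\le\omega(0.41)<0.561$, and
\[
D\le\Delta(z,\sigma),\qquad\text{where}\quad\Delta(z,\sigma)=(1-z)^2+\frac z{0.439+\sigma}.
\]
The function $\Delta$ is convex in $z$. Evaluating it at $z=\frac14$ and $z=0.41$ gives
\[
\Delta(z,0)\le\max\{1.133,1.283\}<\frac1{0.773},\qquad
\Delta(z,\tfrac12)\le\max\{0.829,0.785\}<\frac1{1.118}.
\]
Thus $1/\Delta(z,\sigma)>0.773+0.69\sigma$ at $\sigma=0$ and at $\sigma=\frac12$. Since $1/\Delta$ is concave in $\sigma$, this holds on all of $[0,\frac12]$. Claim~\ref{cla:L} now gives $LD<1$.

\medskip
By Claim~\ref{cla:swap}, the three cases are exhaustive. Hence $\ell=1$ and $\mathbf s=(1,0,\dots,0)$. For this vector, \eqref{eq:tight} reads $\frac1{x_{m+1}+1}+\frac m{x_{m+1}}=1$, so $1/x_{m+1}=p_m$. The value of Program~\eqref{prog} is therefore $G(n)$, which proves Theorem~\ref{thm:load}.\qed

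\subsection{Worst-case instance}

\begin{example}[Unlimited Supply]\label{ex:digital}
Fix a large $U$. Buyer $1$ has $S_1(p)=1/(1+p)$ for $p\le U$, and $S_1(p)=0$ for $p>U$. For $m\in[n-1]$, buyer $m+1$ has the deterministic value $p_m$. The revenue curves $\min\{Uq,1-q\}$ and $p_mq$ are concave, so all buyers are regular.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:digital}]
For the upper bound, choose any prices $v_j>0$, discard the buyers with $S_j(v_j)=0$, and apply Fact~\ref{fact:tri}. Since $k\ge n$, the price $1/y$ earns at least $M(y)$. So $M(y)\le\ap=1$, and Theorem~\ref{thm:load} gives $\sum_jv_jS_j(v_j)\le G(n)$. By Fact~\ref{fact:lag} with $\lambda=0$, we get $\ear\le G(n)$.

For the lower bound, take Example~\ref{ex:digital}. A price that no deterministic buyer accepts earns less than $1$. If exactly $m\ge1$ of them accept a price $p$, then $p\le p_m$, and the revenue is at most
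\[
\frac{p_m}{1+p_m}+mp_m=1 .
\]
So $\ap\le1$, and $\ar=\ap$ because $n\le k$. The individual prices $U,p_1,\dots,p_{n-1}$ earn $G(n)-\frac1{1+U}$. Let $U\to\infty$.
\end{proof}

\section{Ex-Ante Relaxation vs.\ Anonymous Pricing: Limited Supply}\label{sec:units}

We now allow any number of quasi-regular buyers, with $\ap=1$. Choose arbitrary prices $v_j>1/k$, discard the buyers with $S_j(v_j)=0$, and let $(x_j,s_j)$ be the pairs from Fact~\ref{fact:tri}. Then $x_j\in(0,k)$. By Fact~\ref{fact:lag} with $\lambda=1/k$, the benchmark $\ear$ is at most the supremum, over these choices, of
\[
J=1+\sum_j\Big(v_j-\frac1k\Big)q_j=1+\sum_j\frac{1-x_j/k}{x_j+s_j}.
\]
We bound $J$ in terms of the load $M$ and the \emph{excess}
\[
B(y)=\sum_j\Big|\frac1{x_j+s_j}-\frac1y\Big|_+ .
\]

\subsection{Relaxed constraints}

The first lemma is a Poisson comparison of the kind that underlies the correlation gap for $k$ units \cite{Y11}.

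\begin{lemma}[Load Constraint]\label{lem:rho}
There is a non-decreasing function $\rho:(0,k)\to[1,\infty)$ such that
\[
M(y)\le\rho(y)\le\frac1{1-y/k}\quad\text{for all }y\in(0,k),\qquad\text{and}\qquad\int_0^k(\rho(y)-1)\dd y\le1 .
\]
\end{lemma}
\begin{proof}
Let $\psi(\Lambda)=\E[\min\{k,\Pois(\Lambda)\}]$. Then $\psi'(\Lambda)=\Pr[\Pois(\Lambda)\le k-1]$. So $\psi$ is an increasing concave bijection from $[0,\infty)$ to $[0,k)$, with $\psi(\Lambda)\le\Lambda$. Hence $\rho(y)=\psi^{-1}(y)/y$ is non-decreasing and at least $1$.

In an independent sum, replacing a Bernoulli variable by a Poisson variable of the same mean cannot increase the expectation of a concave function of the sum. Indeed, on the non-negative integers a concave function lies below the line through its values at $0$ and $1$. Since $\E[N(1/y)]\ge yM(y)$ and $\ap=1$, we get
\[
\psi(yM(y))\le\E[\min\{k,N(1/y)\}]\le y .
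\]
Thus $M(y)\le\rho(y)$.

For integers $N\ge0$, we have $\min\{k,N\}\ge k(1-(1-1/k)^N)$. So $\psi(\Lambda)\ge k(1-e^{-\Lambda/k})\ge k\Lambda/(k+\Lambda)$, which rearranges to $\rho(y)\le1/(1-y/k)$.

Finally, $\int_0^ky\rho(y)\dd y=\int_0^\infty\Lambda\psi'(\Lambda)\dd\Lambda=\sum_{i=0}^{k-1}(i+1)=k(k+1)/2$. Both $y$ and $\rho(y)-1$ are non-decreasing, so Chebyshev's integral inequality gives
\[
\frac k2=\int_0^ky\,(\rho(y)-1)\dd y\ge\frac k2\int_0^k(\rho(y)-1)\dd y .\qedhere
\]
\end{proof}

\begin{lemma}[Excess Constraint]\label{lem:B}
We have $B(y)=0$ for $y\le1$. For $y\in(1,k)$ and $\rho=\rho(y)$,
\[
B(y)\le\ln y+c^*-1+\frac1{2y}+(\rho-1)(\ln k+\rho).
\]
\end{lemma}
\begin{proof}
The first statement holds because $v_jq_j\le\ap=1$.

For the second, let $I=\{j:x_j+s_j<y\}$. The load of this subfamily is at most $\rho$ on $(0,y]$, by Lemma~\ref{lem:rho}. It is non-increasing on $[y,\infty)$, because $x_j<y$ for all $j\in I$. So Theorem~\ref{thm:load} and Fact~\ref{fact:G} (Appendix~\ref{sec:tools}) give
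\[
B(y)\le\rho\cdot\big(\ln(|I|+\tfrac12)+c^*\big)-\frac{|I|}y .
\]
This also holds for $I=\emptyset$, since $c^*>\ln2$. As a function of the real variable $|I|$, the right side is largest when $|I|+\frac12=\rho y$. Therefore
\[
B(y)\le\rho\cdot\big(\ln(\rho y)+c^*-1\big)+\frac1{2y}.
\]
Now use $c^*\le1$, $\ln y\le\ln k$ and $\ln\rho\le\rho-1$.
\end{proof}

\subsection{Upper bound}

We combine the two constraints using the decreasing weights
\[
\alpha(y)=\frac{\ln(k/y)}k,\qquad\beta(y)=\frac{1+\ln(k/y)}k,\qquad y\in(0,k].
\]
Their integrals over $(0,k]$ are $1$ and $2$, respectively.

\begin{lemma}[Dual Certificate]\label{lem:dual}
For all $x\in(0,k)$ and $s\ge0$,
\[
\frac{1-x/k}{x+s}\le\int_0^k\Big|\frac1{x+s}-\frac1y\Big|_+\alpha(y)\dd y+\int_x^k\frac{\beta(y)}{y+s}\dd y .
\]
\end{lemma}
\begin{proof}
After dividing $x$, $s$ and $y$ by $k$, we may assume that $k=1$. Then $\beta(y)=1-\ln y\ge2-y$. For $\delta\ge0$, the inequality $\ln(1+\delta)\ge2\delta/(2+\delta)$ gives
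\begin{equation}\label{eq:log}
\int_0^\delta\frac{1+\delta-u}{1+u}\dd u=(2+\delta)\ln(1+\delta)-\delta\ge\delta .
\end{equation}
Put $\tau=x+s$.

\medskip\noindent{\bf Case I ($\tau\ge1$).}
In the second integral, substitute $y=x+u$ and use $\tau+u\le\tau(1+u)$. By \eqref{eq:log} with $\delta=1-x$, this integral alone is at least $(1-x)/\tau$.

\medskip\noindent{\bf Case II ($\tau<1$).}
The first integral equals
\[
\frac1\tau-1+\ln\tau-\frac{\ln^2\tau}2=\frac1\tau-1-\int_\tau^1\frac{\beta(y)}y\dd y .
\]
The second equals $\int_\tau^{1+s}\frac{\beta(y-s)}y\dd y$. On $[\tau,1]$, we have $\beta(y-s)-\beta(y)=-\ln(1-s/y)\ge s/y$. The range $[1,1+s]$ contributes at least $s$, by \eqref{eq:log} with $\delta=s$. So the two integrals sum to at least
\[
\frac1\tau-1+\int_\tau^1\frac s{y^2}\dd y+s=\frac{1+s-\tau}\tau=\frac{1-x}\tau .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} (Upper Bound)]
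Summing Lemma~\ref{lem:dual} over the buyers gives $J\le1+\int_0^kB\alpha+\int_0^kM\beta$.

For $w=y/k$, the inequality $w\ln(1/w)\le1-w$ says that $\alpha(y)/(1-w)\le\beta(y)$. So $\rho\alpha\le\beta$ by Lemma~\ref{lem:rho}. Applying Lemmas~\ref{lem:rho} and~\ref{lem:B}, we obtain
\[
J\le3+\int_1^k\Big(\ln y+c^*-1+\frac1{2y}\Big)\alpha(y)\dd y+\int_0^k(\rho-1)(\alpha\ln k+2\beta)\dd y .
\]
In the last integral, the first factor is non-decreasing and the second is decreasing. By Chebyshev's integral inequality and Lemma~\ref{lem:rho}, this integral is at most $(\ln k+4)/k$. The other integral is the sum of three elementary ones:
\begin{align*}
\int_0^k(\ln y+c^*-1)\,\alpha(y)\dd y&=\ln k+c^*-3,\\
-\int_0^1(\ln y+c^*-1)\,\alpha(y)\dd y&=\frac{(2-c^*)\ln k+3-c^*}k,\\
\int_1^k\frac{\alpha(y)}{2y}\dd y&=\frac{\ln^2k}{4k}.
\end{align*}
Adding up, and using $c^*>\frac34$ from Fact~\ref{fact:G}, we conclude that
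\[
J\le\ln k+c^*+\frac{\frac14\ln^2k+(3-c^*)\ln k+7-c^*}k\le\ln k+c^*+\frac{(\ln k+5)^2}{4k}.\qedhere
\]
\end{proof}

\subsection{Lower bound}

\begin{proof}[Proof of Theorem~\ref{thm:main} (Lower Bound)]
Take Example~\ref{ex:digital} with $n=k$, and add one buyer with the deterministic value $1/k$.

A reserve $r>1/k$ excludes the new buyer. At most $k$ buyers remain, so the auction earns the same as the posted price $r$ in Example~\ref{ex:digital}, which is at most $1$. Under a reserve $r\le1/k$, each winner pays at most $1/k$, because the $(k+1)$-th highest bid is the lowest one. Hence $\ap\le\ar\le1$.

Now offer the prices $U,p_1,\dots,p_{k-1},1/k$ to the buyers in order. A unit is left for the last buyer unless buyer $1$ buys. So
\[
\spm\ge\frac U{1+U}\Big(1+\frac1k\Big)+\sum_{m=1}^{k-1}p_m .
\]
As $U\to\infty$, this tends to $G(k)+1/k$, which is at least $\ln k+c^*+1/k$ by Fact~\ref{fact:G}. The bound applies to all four pairs in \eqref{eq:pairs}.
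\end{proof}

\subsection{Matroid feasibility constraints}

Now the winners must form an independent set of a rank-$k$ matroid. We delete the loops, since these buyers can never win. As in \cite[Section~3.5]{JJLZ21}, a posted price $p$ earns $p\cdot\E[\rank\{j:b_j\ge p\}]$, and $\ar$ refers to the VCG auction with an anonymous reserve.

\begin{proof}[Proof of Theorem~\ref{thm:matroid}]
The lower bound is the example from \cite[Theorem~5]{JJLZ21}. There are $k$ pairs of buyers, at most one buyer per pair may win, and both members of pair $i$ have value $1/i$. Then $\ap=1$, while the VCG auction earns $H_k$.

For the upper bound, let $\ap=1$. Let $\varphi_j$ be the virtual value of buyer $j$, that is, the slope of $R_j$ at her uniformly distributed quantile. By concavity, $\varphi_j\le b_j$. Myerson's payment identity \cite{M81} bounds the revenue of any mechanism by its expected virtual welfare plus $\sum_jR_j(0^+)$. By the greedy algorithm, the largest virtual welfare of an independent set is $\int_0^\infty\rank\{j:\varphi_j\ge p\}\dd p$. Splitting this integral at $p=2$ gives
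\begin{align*}
\opt&\le\int_0^2\min\Big\{k,\frac1p\Big\}\dd p+\sum_j\Big(R_j(0^+)+\E\big[|\varphi_j-2|_+\big]\Big)\\
&=1+\ln(2k)+\sum_j\sup_{v>2}\,(v-2)S_j(v).
\end{align*}
For the last step, both summands equal $\sup_{q\in(0,1]}(R_j(q)-2q)$.

To bound the remaining sum, we use the single-item constraint of \cite{AHNPY19}. Choose prices $v_j>2$, discard the buyers with $S_j(v_j)=0$, and apply Fact~\ref{fact:tri}. For $y\le\frac12$, the probability that some buyer accepts the price $1/y$ is at most $y$. Hence $\prod_{j:\,x_j\le y}\frac{s_j}{y+s_j}\ge1-y$, and so
\[
1+y\sum_{j:\,x_j\le y}\frac1{s_j}\le\prod_{j:\,x_j\le y}\Big(1+\frac y{s_j}\Big)\le\frac1{1-y}.
\]
This gives $\sum_{j:\,x_j\le y}1/s_j\le1/(1-y)$. Therefore
\[
\sum_j(v_j-2)q_j=\sum_j\frac{1-2x_j}{x_j+s_j}\le2\int_0^{1/2}\sum_{j:\,x_j\le y}\frac1{s_j}\dd y\le2\ln2 .
\]
Thus $\ar\le\opt\le\ln k+1+3\ln2$.
\end{proof}

\appendix
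\section{Mathematical Tools}\label{sec:tools}

\begin{fact}[Estimates for $G$]\label{fact:G}
For every $n\ge1$, we have $\ln n+c^*\le G(n)\le\ln(n+\frac12)+c^*$. Moreover, $\frac34<c^*\le1$.
\end{fact}
\begin{proof}
Since $e^p\le1+p+p^2$ on $[0,1]$ and $p_m+p_m^2=1/m$, we have $p_m\le\ln(1+1/m)$. So $G(n)-\ln n$ is non-increasing.

Next put $N=m+1$. From $mp_m=1/(1+p_m)$, we get $Np_m-1=p_m^2/(1+p_m)$. This shows that $p_m>1/N$. Substituting this back into the right side gives
\[
p_m\ge\frac1N+\frac1{N^2(N+1)}\ge\frac1N+\frac1{N(4N^2-1)}=\frac12\Big(\frac1{N-\frac12}+\frac1{N+\frac12}\Big)\ge\ln\frac{N+\frac12}{N-\frac12},
\]
where the last step is the trapezoid bound for the convex function $1/x$. So $G(n)-\ln(n+\frac12)$ is non-decreasing.

The two sequences therefore have a common finite limit. This limit is $c^*$, because $G(n)=H_n+\sum_{m<n}(p_m-\frac1{m+1})$. Finally, $c^*\le G(1)=1$ and $c^*\ge G(7)-\ln7.5>2.771-2.015>\frac34$.
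\end{proof}

\end{document}
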